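# The chromatic number of Johnson graphs, and optimal packings and coverings.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the chromatic number of the Johnson graph $J(n,k)$ for every $k$ and all sufficiently large $n$. It is always $n-k+1$, $n-k+2$ or $n-k+3$. The same method shows that, for large $n$, the Johnson bound for packings and the Schönheim bound for coverings of $t$-sets are attained under a simple arithmetic condition, and are always correct up to $O(n^{t-2})$. The proofs combine Keevash's decomposition theorem with a sparse, nonnegative version of the simple hypergraphs that Hofman and Różycki used to solve linear equations with data.

## 1. Introduction.

**Colouring Johnson graphs.** Let $k>t\ge1$ and $[n]=\{1,\dots,n\}$. A family of $k$-subsets of $[n]$, called *blocks*, is a *$t$-packing* if every $t$-subset of $[n]$ lies in at most one block. It is a *$t$-covering* if every $t$-subset lies in at least one block, and a *Steiner system* if it is both. The *leave* of a packing consists of the $t$-subsets that lie in no block.

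The vertices of the *Johnson graph* $J(n,k)$ are the $k$-subsets of $[n]$, and two of them are adjacent if they share $k-1$ elements. So $\chi(J(n,k))$ is the least number of $(k-1)$-packings that partition all $k$-subsets. The classical bounds are
$$n-k+1\le\chi(J(n,k))\le n.$$
The lower bound counts the blocks through a $(k-1)$-set. The upper bound, due to Graham and Sloane [GS], colours a block by the sum of its elements modulo $n$. Finding the true value is a long-standing open problem [EB, GM].

**Example 1.1.** Let $k=3$ and $n\equiv5\pmod 6$. Every leave is a graph with even degrees whose number of edges is $1$ modulo $3$. In particular no leave is empty, so $n-2$ colours do not suffice.

With $n-1$ colours, the leaves must partition the complete graph. Candidates are easy to find: take $n-1$ edge-disjoint, well-spread $4$-cycles, split the remaining edges into triangles, and share the triangles among the cycles. Keevash's theorem turns these candidates into a colouring. For larger $k$, the task is to find a substitute for the $4$-cycles. ∎

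**Packing and covering numbers.** A related problem, going back to Erdős and Hanani [EH], asks for the largest size $D(n,k,t)$ of a $t$-packing and the smallest size $C(n,k,t)$ of a $t$-covering. Johnson [Jo] proved
$$D(n,k,t)\le\left\lfloor\frac nk\left\lfloor\frac{n-1}{k-1}\cdots\left\lfloor\frac{n-t+1}{k-t+1}\right\rfloor\cdots\right\rfloor\right\rfloor,$$
and Schönheim [Sc] proved that the same expression with ceilings is a lower bound on $C(n,k,t)$.

### 1.1. Related work and our contribution.

The number $\chi(J(n,2))$ is the chromatic index of the complete graph. The case $k=3$ rests on the large sets of Lu and Teirlinck [Lu, Te] and on work of Ji [Ji]. Etzion and Bitan [EB] found colourings with fewer than $n$ colours in some further cases.

Keevash's theorem on large sets [K2] gives the answer for large $n$ when $n-k+1$ has no prime factor up to $k$. By deleting a point, it also does so when $n-k+2$ has none. The proportion of such $n$ tends to $0$ as $k$ grows. To our knowledge, for no $k\ge4$ was the value known for all large $n$.

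Rödl [Rö] determined $D$ and $C$ asymptotically. For $t=2$, see Caro and Yuster [CY], and Chee, Colbourn, Ling and Wilson [CCLW], who show that the two bounds are correct up to an additive constant. The case $(k,t)=(4,3)$ is solved in [BJ, HMM]. The existence of Steiner systems [K1, GKLO] gives exact values in special residue classes, and an error $O(n^{t-1})$ in general. For the other $n$ it reduces the problem to finding a smallest leave or excess with prescribed degree residues (see [HS]).

We prove two results.

- We determine $\chi(J(n,k))$ for every $k$ and all large $n$.
- We prove that the Johnson and Schönheim bounds are attained for all large $n$ in explicit residue classes. For fixed $t$, the proportion of these classes tends to $1$ as $k$ grows. In the other classes we bound the error but do not determine it.

The method comes from Hofman and Różycki [HR]. They decide whether a weighted hypergraph is an integer sum of copies of given ones by looking only at the weights of small vertex sets. Their proof cancels these weights one level at a time, using *simple hypergraphs* that do not disturb earlier levels. They also exploit the fact that, for *reversible* vectors, nonnegative sums are as good as integer sums. We run their elimination modulo the divisibility conditions for designs, stop it early, and use reversibility to obtain ordinary hypergraphs that are small and disjoint.

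Other ingredients also have precedents. Generation by octahedra goes back to Graver and Jurkat [GJ]; see also Wilson [Wi]. Gadgets that shift degree residues, and greedy embeddings of rooted gadgets, appear in [GKLO]. The encoding of colours as extra vertices is Keevash's [K2].

**Motivation.** A $t$-packing is a binary code of length $n$, constant weight $k$ and minimum distance at least $2(k-t+1)$. So our second result gives exact sizes of optimal constant weight codes. Colourings of Johnson graphs are the input to the partitioning construction for such codes [BSSS].

**Outline.** Section 2 fixes notation and states the results. Section 3 derives the colouring theorem from one technical statement, Theorem 3.4, which is proved in Sections 4–8. Section 9 treats packings and coverings, and Section 10 lists what remains open.

## 2. Weights and divisibility.

Throughout, $k>t$ are fixed and $n$ is large in terms of all other constants. Implicit constants depend only on $k$.

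A *$t$-vector* is an integer-valued function $x$ on the $t$-subsets of $\{1,2,\dots\}$ with finite support. The sets in its support are its *edges*. It is *on* $[n]$ if all its edges lie in $[n]$. A *$t$-graph* is a $t$-vector with values in $\{0,1\}$, identified with its set of edges. Thus "disjoint" means edge-disjoint. We write $K^t$, or just $K$, for the complete $t$-graph on $[n]$.

Following [HR], the *weight* of a set $Z$ is
$$\Lambda_Z(x)=\sum_{T\supseteq Z}x(T),$$
and $x$ is *$j$-isolated* if $\Lambda_Z(x)=0$ whenever $|Z|\le j$. For $|Z|\le j\le t$, double counting gives
$$\sum_{Y\supseteq Z,\ |Y|=j}\Lambda_Y(x)=\binom{t-|Z|}{j-|Z|}\Lambda_Z(x).\tag{2.1}$$
For $x\ge0$, let $\Delta(x)$ be the largest weight of a $(t-1)$-set.

We call $x$ *divisible* (for block size $k$) if
$$\binom{k-|Z|}{t-|Z|}\ \text{ divides }\ \Lambda_Z(x)\tag{2.2}$$
whenever $|Z|\le t$. It is *divisible above $s$* if (2.2) holds whenever $s<|Z|\le t$. Every $t$-vector is divisible above $t-1$. We write $x\equiv y$ if $x-y$ is divisible.

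For a $k$-set $Q$, the *clique* $\partial Q$ consists of all $t$-subsets of $Q$. Put $M=\prod_{i=0}^t\binom{k-i}{t-i}$. Then $\partial Q\equiv0$, and $Mx\equiv0$ for every $x$. In particular, the leave $L$ of any packing satisfies $L\equiv K$.

**Theorem 2.1.** *Let $k\ge2$ and $n\ge n_0(k)$. Let $v$ be the odd one of the numbers $n-k+1$ and $n-k+2$. Then*
$$\chi(J(n,k))=\begin{cases}v&\text{if }\gcd(v,k!)=1,\\ v+1&\text{otherwise.}\end{cases}$$

For the second result, put $b_t=1$. For $i=t-1,\dots,0$, let $b_i$ be $(n-i)b_{i+1}/(k-i)$, rounded down for packings and up for coverings. So $b_0$ is the Johnson or the Schönheim bound. Put $\sigma=-1$ for packings and $\sigma=1$ for coverings, and define the *remainders* $\rho_i$ by
$$(k-i)b_i=(n-i)b_{i+1}+\sigma\rho_i,\qquad 0\le\rho_i<k-i.\tag{2.3}$$
An index $s\in\{0,\dots,t-2\}$ is a *gap* if $\rho_s\ne0$ and $\rho_{s+1}=0$. Write $\mathrm{opt}$ for $D(n,k,t)$ or $C(n,k,t)$, respectively.

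**Theorem 2.2.** *Let $k>t\ge2$ and $n\ge n_0(k)$.*

1. *If there is no gap, then $\mathrm{opt}=b_0$.*
2. *If $s$ is the largest gap, then $|\mathrm{opt}-b_0|=O(n^s)$.*
3. *For packings, if $\rho_{t-1}=0$ and $s$ is the largest gap, then $b_0-\mathrm{opt}=\Theta(n^s)$.*

Thus the error is always $O(n^{t-2})$. For packings this exponent is optimal for all $k>t\ge2$. Indeed, Point 3 applies with $s=t-2$ when $n-t+1$ is $0$ modulo $k-t+1$ and $1$ modulo $k-t+2$.

**Proposition 2.3.** *The remainders depend only on the class of $n$ modulo $k(k-1)\cdots(k-t+1)$. For fixed $t$, the proportion of classes with a gap tends to $0$ as $k\to\infty$.*

**Example 2.4.** Consider packings with $(k,t)=(5,4)$ and $n=6m$. No Steiner system exists on $n$ or $n+1$ points. We have $b_3=3m-2$, $b_2=6m^2-6m+1$ and $\rho_3=\rho_2=1$. Also $\rho_1\neq0$, since $(n-1)b_2$ is odd. There is no gap, so the Johnson bound is attained for all large $m$. ∎

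## 3. Proof of Theorem 2.1.

We first reduce the colouring problem to a problem about leaves. This step uses the only deep result that we cite.

Let $H$ be a complete $r$-graph on more than $r$ vertices, whose vertex set is split into nonempty parts $P_1,\dots,P_p$. Let $G$ be an $r$-graph whose vertex set is split into parts $V_1,\dots,V_p$. The *index* of a set of vertices lists the sizes of its intersections with the parts. Let $I$ be the set of indices of edges of $H$. The *degree vector* of a set $X$, in $H$ or in $G$, lists for each $i\in I$ the number of edges of index $i$ that contain $X$.

**Theorem 3.1** (Keevash [K2, Theorem 7.8]; see [K3, Section 2]). *Given $H$ and its parts, there is $\varepsilon>0$ such that the following holds for large $n$. Suppose that $n/2\le|V_j|\le2n$ for all $j$, that every edge of $G$ has its index in $I$, and that*

- *(a) every $(r-1)$-set lies in at most $\varepsilon n$ non-edges of $G$ with index in $I$;*
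- *(b) the degree vector of every set in $G$ is an integer combination of degree vectors of sets of the same index in $H$.*

*Then the edges of $G$ can be partitioned into copies of $H$, each having $P_j$ inside $V_j$ for all $j$.*

Keevash proves this for all *typical* $G$. Condition (a) is the nearly complete case of typicality. With a single part we obtain the following, which is already in [K1].

**Corollary 3.2.** *For $k>t\ge1$ there is $\varepsilon>0$ such that every $t$-graph $L$ on $[n]$ with $L\equiv K$ and $\Delta(L)\le\varepsilon n$ is the leave of a packing.*

With two parts we can prescribe all the leaves of a colouring.

**Lemma 3.3.** *Let $k=t+1\ge2$ and $u=n-t$. There is $\varepsilon=\varepsilon(k)>0$ with the following property. Let $0\le e\le\sqrt n$, and let $L_1,\dots,L_{u+e}$ be $t$-graphs on $[n]$ such that*
$$L_c\equiv K,\qquad\Delta(L_c)\le\varepsilon n,\qquad\sum_cL_c=eK.$$
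*Then $J(n,k)$ has a proper colouring with $u+e$ colours in which colour $c$ has leave $L_c$.*

*Proof.* Let $H$ be the complete $k$-graph on $k+1$ vertices, with parts of sizes $k$ and $1$. Let $V_1=[n]$, and let $V_2$ be a disjoint set of $u+e$ colours. The edges of $G$ are all $k$-subsets of $[n]$ and all sets $T\cup\{c\}$ with $T\in K-L_c$.

The non-edges with index in $I$ are the sets $T\cup\{c\}$ with $T\in L_c$. A $(k-1)$-set lies in at most $\max(e,\max_c\Delta(L_c))$ of them, so (a) holds.

For (b), let $Z\subseteq[n]$ have size $i\le k$. Its degree vector is
$$\left(\binom{n-i}{k-i},\ u\binom{n-i}{t-i}\right)=\binom{n-i}{k-i}\,(1,\ k-i),$$
and $(1,k-i)$ is the corresponding vector in $H$. For $i\le t$, the degree vector of $Z\cup\{c\}$ is $(0,\Lambda_Z(K-L_c))$. Since $L_c\equiv K$, this is a multiple of $(0,k-i)$, the corresponding vector in $H$. All other sets lie in no edge.

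By Theorem 3.1, $G$ splits into copies of $H$. Each $k$-set $Q\subseteq[n]$ lies in exactly one copy, on a vertex set $Q\cup\{c\}$, and we give $Q$ the colour $c$. A $t$-set then lies in exactly one block of colour $c$ if it is outside $L_c$, and in none otherwise. ∎

It remains to construct the leaves. This is the role of our main technical result.

**Theorem 3.4.** *For $k>t>s\ge0$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let $x_1,\dots,x_g$ be $t$-vectors on $[n]$ that are divisible above $s$, where $g\le\delta n^{t-s}$. Let $B$ be a $t$-graph on $[n]$ with $\Delta(B)\le\delta n$. Then there are $t$-graphs $L_1,\dots,L_g$ on $[n]$, disjoint from each other and from $B$, such that*
$$L_c\equiv x_c,\qquad|L_c|=O(n^s),\qquad\Delta(L_1+\dots+L_g)\le\varepsilon n.$$

We postpone its proof and first deduce Theorem 2.1. In the rest of this section, $k=t+1$ and $u=n-t=n-k+1$.

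**Lemma 3.5.** *For $0\le s<t$ there are $\delta,A>0$ with the following property. Suppose that $K$ is divisible above $s$, and that $e$ is an integer with $An^{s+1-t}\le e\le\sqrt n$. Let $E_1,\dots,E_e$ be $t$-graphs on $[n]$ with $E_i\equiv K$ and $\Delta(E_i)\le\delta n$. Then $J(n,k)$ has a proper colouring with $u+e$ colours in which the first $e$ colours have leaves $E_1,\dots,E_e$.*

*Proof.* Take $\varepsilon$ small enough for Corollary 3.2 and Lemma 3.3. Take $\delta\le\varepsilon/2$ from Theorem 3.4 applied with $\varepsilon/2$, and put $A=2/\delta$.

Write $u=g_1+\dots+g_e$, where $g_1,\dots,g_{e-1}$ are multiples of $M$ and $|g_i-u/e|\le M$ for all $i$. To do so, round the partial sums $iu/e$ with $i<e$ down to multiples of $M$. Then
$$\sqrt n/2\le g_i\le 2n/e\le\delta n^{t-s}.$$
The vector $uK$ is the sum of all cliques, so $uK\equiv0$. Hence $g_iK\equiv0$ for every $i$, including $i=e$.

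Fix $i$ and put $g=g_i$. Apply Theorem 3.4 with $x_1=\dots=x_g=K$ and $B=E_i$. The $t$-graph $L=E_i+L_1+\dots+L_g$ satisfies $L\equiv(1+g)K\equiv K$ and $\Delta(L)\le\varepsilon n$. By Corollary 3.2, $K-L$ splits into cliques.

We hand out these cliques to $L_1,\dots,L_g$ one at a time. Call $L_c$ *saturated* at a $(t-1)$-set $Z$ if it has received at least $n^{2/3}$ cliques through $Z$. At most $n$ of the cliques pass through $Z$, so at most $n^{1/3}$ of the graphs are saturated at $Z$. A block has fewer than $k^2$ subsets of size $t-1$, and $k^2n^{1/3}<g$. So each clique can go to a graph that is saturated at none of these subsets.

The enlarged graphs still satisfy $L_c\equiv K$, and
$$\Delta(L_c)\le\varepsilon n/2+2(n^{2/3}+1)\le\varepsilon n.$$
Together with $E_i$, they partition $K$. Doing this for every $i$ gives $\sum_i(g_i+1)=u+e$ graphs with sum $eK$, and Lemma 3.3 applies. ∎

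**Lemma 3.6.** *$K\equiv0$ if and only if $\gcd(u,k!)=1$.*

*Proof.* Divisibility of $K$ says that $j+1$ divides $\binom{u+j}{j}$ for $1\le j\le t$. If $\gcd(u,k!)=1$, this follows from $u\binom{u+j}{j}=(j+1)\binom{u+j}{j+1}$. If a prime $p\le k$ divides $u$, then $\binom{u+p-1}{p-1}$ is $1$ modulo $p$. ∎

*Proof of Theorem 2.1.* Write $\chi=\chi(J(n,k))$. In a proper colouring with $m$ colours, each $t$-set lies in exactly $m-u$ leaves. So $\chi\ge u$, and equality forces all leaves to be empty, whence $K\equiv0$. Conversely, if $K\equiv0$, then Lemma 3.3 with $e=0$ gives $\chi=u$. By Lemma 3.6,
$$\chi=u\iff\gcd(u,k!)=1.$$

*Case 1: $u$ is odd, so $v=u$.* Only the case $\gcd(u,k!)>1$ is left, and then $t\ge2$. Every $(t-1)$-subset of $[n]$ has even weight $u+1$ in $K$, so $K$ is divisible above $t-2$. Theorem 3.4 with $g=1$ supplies a graph $E_1$ as required in Lemma 3.5. That lemma, with $s=t-2$ and $e=1$, gives $\chi=u+1$.

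*Case 2: $u$ is even, so $v=u+1$.* We know that $\chi\ge v$. The graph $J(n,k)$ is a subgraph of $J(n+1,k)$, to which Case 1 applies. Hence $\chi\le v+1$, and $\chi=v$ if $\gcd(v,k!)=1$.

Conversely, suppose that $v$ colours suffice. The $v$ leaves then partition $K$. A $(t-1)$-set $Z\subseteq[n]$ has odd weight $v$ in $K$, so it has odd weight in every leave. These $v$ odd weights add up to $v$, so all of them equal $1$.

Take one colour class, with leave $L$, and add the blocks $T\cup\{n+1\}$ for $T\in L$. The result is a Steiner system on $[n+1]$. By Lemma 3.6 for $n+1$, we get $\gcd(v,k!)=1$. ∎

## 4. Proof of Theorem 3.4 (the outline).

Fix $k>t>s\ge0$. We no longer assume that $k=t+1$. The proof has four parts.

1. Section 5 constructs, for each level $j\le s$, one simple hypergraph and a $t$-graph congruent to it.
2. Section 6 shows that $O(n^j)$ positions for this hypergraph suffice to cancel the weights at level $j$.
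3. Section 7 shows how to place many such copies disjointly.
4. Section 8 carries out the elimination.

## 5. Simple hypergraphs.

**Definition 5.1.** A *$j$-frame* is a sequence $\pi=((\alpha_1,\beta_1),\dots,(\alpha_j,\beta_j))$ of pairs, made of $2j$ distinct vertices. A *transversal* of $\pi$ is a $j$-set with one vertex from each pair. The *octahedron* $O_\pi$ is the $j$-vector with value $(-1)^{|Y\cap\{\beta_1,\dots,\beta_j\}|}$ on each transversal $Y$, and $0$ elsewhere. For the empty frame, $O_\pi(\emptyset)=1$.

A $t$-vector $S$ is *$(\pi,w)$-simple* if

1. $S$ is $(j-1)$-isolated;
2. $\Lambda_Y(S)=w\,O_\pi(Y)$ for every $j$-set $Y$;
3. no edge of $S$ contains both vertices of a pair of $\pi$.

Properties 1 and 2 are taken from [HR], as is the swapping construction in the next proof.

**Lemma 5.2.** *For each $0\le j\le s$ there are an integer $w_j\ge1$, a $j$-frame $\pi_j$ and a $(\pi_j,w_j)$-simple vector $S_j$ such that*

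- *$S_j$ is divisible above $s$;*
- *$w_j$ divides the weight of every $j$-set in every $t$-vector that is divisible above $s$.*

*These objects do not depend on $n$.*

*Proof.* The $t$-vectors divisible above $s$ form a group that is closed under permutations of the vertices. Fix $Z=\{\alpha_1,\dots,\alpha_j\}$. The values of $\Lambda_Z$ on this group form a subgroup $w_j\mathbb Z$ of $\mathbb Z$. It is nonzero because the group contains all cliques, and by symmetry it does not depend on $Z$.

Choose $x$ in the group with $\Lambda_Z(x)=w_j$. Choose new vertices $\beta_1,\dots,\beta_j$ that lie in no edge of $x$, and let $\pi_j$ be the resulting frame. Let $\tau_i$ swap $\alpha_i$ and $\beta_i$, and put
$$S_j=(1-\tau_1)\cdots(1-\tau_j)\,x.$$
This vector is divisible above $s$. Each of the $2^j$ terms in its expansion avoids one vertex of every pair, which gives Property 3.

We have $\tau_iS_j=-S_j$, so $\Lambda_Y(S_j)=0$ whenever $Y$ misses some pair. A set of size at most $j$ that meets all pairs is a transversal. For a transversal $Y$, only one term contributes to $\Lambda_Y(S_j)$, namely the one that applies $\tau_i$ exactly when $\beta_i\in Y$. Its contribution is $w_jO_{\pi_j}(Y)$. This proves Properties 1 and 2. ∎

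The vector $S_j$ may have negative or repeated edges. However, every edge is reversible modulo cliques, and this removes both defects.

**Lemma 5.3.** *There is a $t$-graph $F_j\equiv S_j$ in which every edge has a vertex outside $\pi_j$ and at most one vertex from each pair of $\pi_j$.*

*Proof.* Write $S_j$ as a sum of terms $\pm T$, where each $T$ is an edge of $S_j$. Below, $Q$ denotes the current set $T$ together with $k-t$ vertices that have not been used before.

First replace each term $+T$ by $T-\partial Q$, which is a sum of negative terms. Then replace each negative term $-T$, old or new, by $\partial Q-T$. Neither step changes the congruence class.

Every resulting edge contains a vertex introduced by the replacement that created it, and edges from other replacements of the second step do not contain that vertex. So all edges are distinct, and each has a vertex outside $\pi_j$. Each also meets $\pi_j$ in a subset of an edge of $S_j$, so Property 3 completes the proof. ∎

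## 6. Expressing isolated vectors with short frames.

A frame is *short* if $|\alpha_i-\beta_i|<2t$ for all $i$. There are $O(n^j)$ short $j$-frames in $[n]$.

**Lemma 6.1.** *Let $0\le j\le t$ and $m\ge0$. Every $(j-1)$-isolated $j$-vector $z$ on $[m]$ is an integer combination of octahedra of short $j$-frames in $[m]$.*

*Proof.* We use induction on $j$, and for fixed $j$ induction on $m$. The case $j=0$ is trivial, so let $j\ge1$.

Suppose that $m\le2j-1$, and let $X\subseteq[m]$ be a $j$-set. It is the only $j$-subset of $[m]$ that is disjoint from $[m]\setminus X$. By inclusion–exclusion,
$$z(X)=\sum_{Y\subseteq[m]\setminus X}(-1)^{|Y|}\Lambda_Y(z).$$
Every $Y$ in this sum has size at most $j-1$, so $z=0$.

Suppose that $m\ge2j$. Define a $(j-1)$-vector on $[m-1]$ by $z'(X)=z(X\cup\{m\})$. It is $(j-2)$-isolated, because $\Lambda_Y(z')=\L_{Y\cup\{m\}}(z)$ for $Y\subseteq[m-1]$. So $z'=\sum_\pi c_\pi O_\pi$, where $\pi$ ranges over short $(j-1)$-frames in $[m-1]$.

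For each $\pi$, let $\beta$ be the largest element of $[m-1]$ outside $\pi$. It exists and satisfies $m-\beta\le2j-1$. Appending the pair $(m,\beta)$ therefore gives a short $j$-frame $\pi^+$. The octahedron $O_{\pi^+}$ is $(j-1)$-isolated, since a set of size below $j$ misses a pair, and swapping that pair reverses the sign.

Thus $z-\sum_\pi c_\pi O_{\pi^+}$ is $(j-1)$-isolated and has no edge containing $m$. Induction on $m$ finishes the proof. ∎

## 7. Placing the copies.

A *request* consists of a $t$-graph $F$ on a set of at most $h$ vertices, a subset $R$ of these vertices that contains no edge of $F$, and an injection $\varphi\colon R\to[n]$. We call $R$ the *root*. The request *pins* a set $Y$ if $Y\subseteq\varphi(R\cap T)$ for some edge $T$ of $F$.

**Lemma 7.1.** *For all $t,h\ge1$ and $\varepsilon>0$ there is $\theta>0$ with the following property. Consider a list of requests in which every set $Y$ with $|Y|<t$ is pinned at most $\theta n^{t-|Y|}$ times. Let $B$ be a $t$-graph on $[n]$ with $\Delta(B)\le\theta n$. Then each injection extends to an injection of its whole vertex set into $[n]$ so that*

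- *the images of the graphs are disjoint from each other and from $B$;*
- *the sum of the images has $\Delta\le\varepsilon n$.*

*Proof.* Put $\eta=\min\{\varepsilon/(3h),\,1/(2^{h+3}h)\}$ and $\theta=\eta^t$. We serve the requests in order. The *load* $\ell(Y)$ is the number of served requests whose image has an edge containing $Y$. A set $Y$ with $|Y|<t$ is *full* if $\ell(Y)\ge(\eta n)^{t-|Y|}$.

To serve a request, we place its non-root vertices one at a time. Let $U$ be the set of positions it already occupies, including those of the root. We choose the next position $v\notin U$ so that, for every $Y\subseteq U$:

- if $|Y|\le t-2$, then $Y\cup\{v\}$ is not full;
- if $|Y|=t-1$, then $Y\cup\{v\}$ is not an edge of $B$ or of an earlier image.

By the first rule, the load of a full set grows only through requests that pin it. So at all times, for $|Y|<t$,
$$\ell(Y)\le(\eta n)^{t-|Y|}+1+\theta n^{t-|Y|}\le3(\eta n)^{t-|Y|}.\tag{7.1}$$
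Also $\sum_{v\notin Y}\ell(Y\cup\{v\})\le h\,\ell(Y)$. Hence one set $Y$ excludes at most $3h\eta n$ positions under the first rule, and at most $3h\eta n+\theta n$ under the second. In total, at most $h+2^h\cdot4h\eta n<n$ positions are excluded, so the process never gets stuck.

Every edge has a non-root vertex, so the second rule gives disjointness. By (7.1), a $(t-1)$-set lies in at most $3h\eta n\le\varepsilon n$ edges of the images. ∎

## 8. The proof of Theorem 3.4 itself.

Regard $F_j$ as a graph on all the vertices used by $\pi_j$, $S_j$ and $F_j$, with the vertices of $\pi_j$ as its root. Let $h$ bound the sizes of these vertex sets for $j\le s$.

For each $c\le g$, each $j\le s$ and each short $j$-frame $\pi$ in $[n]$, we make $M$ requests for $F_j$, with $\pi_j$ mapped to $\pi$.

By Lemma 5.3, a set $Y$ pinned by such a request consists of vertices from distinct pairs of $\pi$. For a given $Y$, there are $O(n^{j-|Y|})$ short $j$-frames with this property. So $Y$ is pinned $O(gn^{s-|Y|})=O(\delta n^{t-|Y|})$ times. For small $\delta$, Lemma 7.1 places all the copies, disjoint from each other and from $B$, and their sum has $\Delta\le\varepsilon n$.

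Fix $c$. It owns $O(n^s)$ copies, so it suffices to select some of them whose sum is congruent to $x_c$. For a short $j$-frame $\pi$, denote these copies by $F_\pi^1,\dots,F_\pi^M$. Let $S_\pi^i$ be the image of $S_j$ under the same injection as $F_\pi^i$. Then $S^i_\pi$ is $(\pi,w_j)$-simple, is divisible above $s$, and satisfies $S_\pi^i\equiv F_\pi^i$.

We construct $t$-vectors $r_0=x_c,r_1,\dots,r_{s+1}$ on $[n]$ such that

1. $r_j$ is divisible above $s$;
2. $r_j$ is $(j-1)$-isolated;
3. $x_c-r_j$ is congruent to the sum of the copies selected at levels below $j$.

Suppose that $r_j$ is given, with $j\le s$. By Lemma 5.2, the formula $z(Y)=\Lambda_Y(r_j)/w_j$ defines a $j$-vector on $[n]$. By (2.1), it is $(j-1)$-isolated. Lemma 6.1 and division with remainder give
$$z=\sum_\pi(Mp_\pi+q_\pi)\,O_\pi,\qquad p_\pi\in\mathbb Z,\quad0\le q_\pi<M,$$
where $\pi$ ranges over the short $j$-frames in $[n]$. Select $F_\pi^1,\dots,F_\pi^{q_\pi}$ for each $\pi$, and put
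$$r_{j+1}=r_j-\sum_\pi\Big(Mp_\pi S_\pi^1+\sum_{i=1}^{q_\pi}S_\pi^i\Big).$$
The subtracted vector is divisible above $s$ and $(j-1)$-isolated, and it has the same weights as $r_j$ on all $j$-sets. This gives Points 1 and 2 for $r_{j+1}$. Point 3 holds because $Mp_\pi S^1_\pi\equiv0$.

Finally, $r_{s+1}$ is $s$-isolated and divisible above $s$, so $r_{s+1}\equiv0$. The sum $L_c$ of the selected copies therefore satisfies $L_c\equiv x_c$. ∎

## 9. Proof of Theorem 2.2.

The plan is to fix the number of blocks first. We then decide how many blocks contain each $i$-set, for increasing $i$. Each step uses the following lemma.

**Lemma 9.1.** *Fix $k>t\ge1$ and an integer $\rho\ge1$, with $\rho=1$ or $k=t+1$. There is $\delta>0$ with the following property. Let $y\ge0$ be a $t$-vector on $[n]$ with $\Delta(y)\le\delta n$ and $\rho K+y\equiv0$. Then $\rho K+y$ is a sum of distinct cliques.*

*Proof.* Take $\varepsilon$ small enough for Corollary 3.2 and, if $k=t+1$, at most the $\delta$ of Lemma 3.5 for $s=t-1$. Take $\theta\le\varepsilon$ from Lemma 7.1 with $h=k$.

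Let $B$ be the support of $y$. For small $\delta$, Theorem 3.4 with $s=t-1$ gives a $t$-graph $L\equiv K-B$, disjoint from $B$, with $\Delta(L)\le\theta n/(2\rho)$. Put
$$E=B+L,\qquad z=y+(\rho-1)E.$$
Then $E\equiv K$, and all edges of $z$ lie in $E$. Taking $\delta\le\theta/(2\rho)$, we also have $\Delta(E),\Delta(z)\le\theta n$.

For each $t$-set $T$, make $z(T)$ requests for a clique with one edge removed, with the removed edge as the root, mapped to $T$. A set $Y$ with $|Y|<t$ is pinned at most $\Lambda_Y(z)\le n^{t-1-|Y|}\Delta(z)$ times. So Lemma 7.1 places these graphs, disjoint from each other and from $E$. Their sum $F$ has $\Delta(F)\le\varepsilon n$.

The corresponding cliques are distinct, and each has exactly one edge in $E$ and its other edges in $F$. Their sum is $z+F$, so
$$F\equiv-z\equiv-y-(\rho-1)K\equiv K.$$

There are $\rho$ packings, no two sharing a block, with leaves $F,E,\dots,E$. For $\rho=1$ this is Corollary 3.2. For $k=t+1$ it is Lemma 3.5, with $s=t-1$, $e=\lfloor\sqrt n\rfloor$ and the list $F,E,E,\dots$.

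None of the earlier cliques occurs in these packings, since each meets both $E$ and $F$. All the cliques together add up to
$$(z+F)+(K-F)+(\rho-1)(K-E)=\rho K+y.\qquad∎$$

### The main part of the proof.

Put $B_i=b_i\binom ni/\binom ki$, so that $B_0=b_0$. By (2.3),
$$B_i-B_{i+1}=\frac{\sigma\rho_i}{k-i}\binom ni\Big/\binom ki.\tag{9.1}$$

*Proof of Points 1 and 2.* Let $a\in\{0,\dots,t\}$ be the least index such that $\rho_a,\dots,\rho_{t-1}$ are all nonzero. If there is no gap, then $\rho_i=0$ for all $i<a$. Otherwise the largest gap $s$ is the largest index below $a$ with $\rho_s\ne0$.

For $i=a,\dots,t$ we construct an $i$-graph $y_i$ on $[n]$ such that the $i$-vector
$$x_i=b_iK^i+\sigma y_i$$
is divisible for block size $k$. Moreover, the number $N=\Lambda_\emptyset(x_i)/\binom ki$ will not depend on $i$.

*The first level.* Let $Z\subseteq[n]$ have size $j\le a$. If $\rho_j,\dots,\rho_{a-1}$ all vanish, then (2.3) gives
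$$\Lambda_Z(b_aK^a)=b_a\binom{n-j}{a-j}=b_j\binom{k-j}{a-j}.$$
If there is no gap, we may therefore take $y_a=0$. Then $N=B_a=b_0$ by (9.1).

Otherwise $b_aK^a$ is divisible above $s$. Theorem 3.4, with $a$ in place of $t$, gives an $a$-graph $y_a\equiv-\sigma b_aK^a$ with $O(n^s)$ edges and $\Delta(y_a)\le\varepsilon n$. Here $\varepsilon>0$ is a constant small enough for the uses of Lemma 9.1 and Corollary 3.2 below. By (9.1), $N=B_a+O(n^s)=b_0+O(n^s)$.

*The step from $i$ to $i+1$, where $a\le i<t$.* By (2.3),
$$d:=\rho_iK^i+(k-i)y_i=\sigma\big((k-i)x_i-(n-i)b_{i+1}K^i\big).\tag{9.2}$$
For $Z\subseteq[n]$ of size $j\le i$, write $\Lambda_Z(x_i)=\binom{k-j}{i-j}\mu(Z)$, where $\mu(Z)$ is an integer. Then
$$\Lambda_Z(d)=\sigma\,(i+1-j)\left(\binom{k-j}{i+1-j}\mu(Z)-\binom{n-j}{i+1-j}b_{i+1}\right).$$
So $d$ is divisible for block size $i+1$.

Since $\rho_i\ge1$, Lemma 9.1 applies with $(i+1,i)$ in place of $(k,t)$. Its blocks form an $(i+1)$-graph $y_{i+1}$ with $\Lambda_Y(y_{i+1})=d(Y)$ for every $i$-set $Y$. (For $i=0$, take instead any $\rho_0$ points.) In particular $\Delta(y_{i+1})\le2k$.

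By (9.2), $\Lambda_Y(x_{i+1})=(k-i)x_i(Y)$ for every $i$-set $Y$. Summing over $Y\supseteq Z$ and using (2.1), we get
$$\Lambda_Z(x_{i+1})=\frac{k-i}{i+1-j}\,\Lambda_Z(x_i)=\binom{k-j}{i+1-j}\mu(Z).$$
So $x_{i+1}$ is divisible for block size $k$, and $N=\mu(\emptyset)$ is unchanged.

*The last level.* The vector $x_t=K+\sigma y_t$ is divisible. It is a sum of cliques, by Corollary 3.2 if $\sigma=-1$, and by Lemma 9.1 with $\rho=1$ if $\sigma=1$. This gives a packing, respectively a covering, with $N$ blocks. By the Johnson and Schönheim bounds, $\mathrm{opt}$ lies between $N$ and $b_0$. ∎

*Proof of Point 3.* Let $L$ be the leave of any packing. We claim that, for $|Y|=j<t$,
$$\Lambda_Y(L)>0\quad\Longrightarrow\quad\Lambda_Y(L)\ge\binom{k-j}{t-j}.$$
We use downward induction on $j$. For $j=t-1$, the weight is a multiple of $k-t+1$, because $\rho_{t-1}=0$.

For smaller $j$, the set $Y$ lies in a $(t-1)$-set of positive weight. So at least $(t-1-j)+(k-t+1)=k-j$ sets $Y\cup\{v\}$ with $v\notin Y$ have positive weight. By (2.1), $(t-j)\Lambda_Y(L)\ge(k-j)\binom{k-j-1}{t-j-1}$, which proves the claim.

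Since $\rho_{t-1}=0$ and $s$ is the largest gap, all remainders above $s$ vanish. So $\binom{n-s}{t-s}/\binom{k-s}{t-s}$ is not an integer, and its floor is $b_s$. Hence every $s$-subset of $[n]$ has positive weight in $L$, and by the claim it lies in at most $b_s-1$ blocks. Therefore
$$D(n,k,t)\le B_s-\binom ns\Big/\binom ks.$$
By (9.1), $B_s=b_0+O(n^{s-1})$, with $B_s=b_0$ if $s=0$. Together with Point 2, this gives the result. ∎

### Proof of Proposition 2.3.

Put $P_i=\prod_{j=i}^{t-1}(k-j)$. Suppose that $n$ and $n'$ agree modulo $P_iw$, for some integer $w\ge1$. Downward induction on $i$ in (2.3) shows that they have the same $\rho_i,\dots,\rho_{t-1}$, and that their values of $b_i$ agree modulo $w$. This gives the first statement.

Fix $i<t$ and a class of $n$ modulo $P_{i+1}$. On this class, $\rho_{i+1},\dots,\rho_{t-1}$ are constant. By (2.3), $P_{i+1}(n-i)b_{i+1}=f(n)$ for a monic integer polynomial $f$ of degree $m=t-i$. If $\rho_i=0$, then $n$ is a root of $f$ modulo $q=k-i$.

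Let $n_0<\dots<n_m$ be integers that are roots of $f$ modulo $q$. Lagrange's formula for the leading coefficient of $f$ shows that $q$ divides $\prod_{j<l}(n_l-n_j)$. So $n_m-n_0\ge q^{1/t^2}$, and the roots have density at most $tq^{-1/t^2}$.

As $\gcd(P_{i+1},q)\le t!$, our class is equidistributed over at least $q/t!$ residues modulo $q$. Hence the proportion of $n$ with $\rho_i=0$ is at most $t!\,t\,(k-t)^{-1/t^2}$. A gap requires some remainder to vanish, and summing over $i$ finishes the proof. ∎

## 10. Conclusions and future work.

For fixed $k$ and large $n$, the chromatic number of $J(n,k)$ is now determined. Only two obstructions occur: the divisibility conditions for Steiner systems, and the parity argument in Case 2 of Section 3. The reason is Theorem 3.4: divisibility failures confined to levels at most $s$ can be repaired with $O(n^s)$ edges, for up to $\delta n^{t-s}$ colours at once.

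Three problems remain open.

- The threshold $n_0(k)$ is inherited from Keevash's theorem. Our proof says nothing about small $n$, or about $k$ comparable to $n$.
- In residue classes with a gap, Theorem 2.2 does not give exact values. We do not know whether $D(n,k,t)$ and $C(n,k,t)$ are always eventually quasi-polynomial in $n$.
- For $2\le t<k-1$, one may ask for the least number of $t$-packings that partition all $k$-sets. Theorem 3.4 holds in this generality, but an exact answer seems to need much finer control of the leaves.
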